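\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Deciding $k$-power-freeness of D0L languages\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since 1993 that one can decide whether the words obtained by iterating a morphism are $k$-power-free. We show that this can be done in time polynomial in $k$ and in the size of the input, for all alphabets and all morphisms. The main step is to prove that if a $k$-power ever appears, then one of singly exponential length does.
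\end{abstract}

\section{Introduction}

Iterating a morphism is the usual way to construct words without repetitions. The method goes back to A.~Thue \cite{Thu}, and a classical example is the morphism
\[
\Theta(0)=012,\qquad \Theta(1)=02,\qquad \Theta(2)=1,
\]
for which all the words $\Theta^t(0)$ are square-free. Each such construction raises the same question. Given a morphism $f$, a word $w$ and an integer $k\ge2$, are all the words $f^t(w)$ $k$-power-free? This includes the question of whether a fixed point $f^\omega(a)$ is $k$-power-free.

J.~Berstel \cite{Ber} gave an algorithm for squares in fixed points over three letters. J.~Karhum\"aki \cite{Kar} treated cubes over two letters, where a fixed number of iterations is enough. F.~Mignosi and P.~S\'e\'ebold \cite{MS} obtained decidability for all alphabets and all $k$, by showing that power-freeness forces a synchronization property (see \cite{KS} for a complete proof of this property). Their approach was extended to patterns by J.~Cassaigne \cite{Cas94}, and D.~Krieger \cite{Kri} described the critical exponents of fixed points. For uniform morphisms there is also a procedure based on finite automata \cite{ARS}. None of the general procedures comes with a polynomial bound on its running time. When the alphabet is part of the input, we know of no earlier polynomial algorithm, even for squares and primitive morphisms.

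Some neighbouring problems are known to be tractable. Y.~Kobayashi and F.~Otto \cite{KO}, improving on \cite{ER83}, gave a polynomial algorithm for deciding whether powers of \emph{every} exponent appear. This does not tell whether a given exponent is avoided. One can also test a \emph{single} word $f^t(w)$ in time polynomial in $t$, by working on a compressed representation \cite{Ban,IMS}. This does not tell which $t$ should be tested.

In this paper we prove that \emph{the problem is decidable in polynomial time} (Theorem~\ref{thAlgo}). The morphism may be erasing, non-injective or non-primitive. The algorithm rests on a bound for the length of a shortest $k$-power (Theorem~\ref{thShort}). When all letters grow, this bound shows that polynomially many iterations suffice (Corollary~\ref{corIter}).

As in \cite{Cas94,Klo,Kri}, we follow a long repetition back through the iterations. Two difficulties stand in the way of a polynomial bound. First, the evolution of a repetition depends on exponentially long neighbourhoods of its ends. We show that power-freeness of the earlier iterates leaves only polynomially many possibilities for these neighbourhoods. Second, letters that do not grow can be permuted with a superpolynomial period. We show that the ends of a long repetition only have to cross recently created blocks of such letters. For short repetitions, the remaining blocks are handled by solving congruences.

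The results are stated in Section~\ref{secMain} and the tools are gathered in Section~\ref{secTools}. The two theorems are proved in Sections~\ref{secShort} and~\ref{secAlgo}.

\section{Notations and main definitions}

We write $|v|$ for the length of a word $v$ and $\varepsilon$ for the empty word. The longest common prefix and suffix of $x$ and $y$ are $\lcp(x,y)$ and $\lcs(x,y)$. Throughout, $k\ge2$ is an integer. A \emph{$k$-power} is a word $u^k$ with $u\ne\varepsilon$. A word or a language is \emph{$k$-power-free} if no $k$-power occurs in it as a factor.

\begin{lemma}\label{lemOcc}
A non-empty word $z$ has at most $1+k|W|/|z|$ occurrences in a $k$-power-free word $W$.
\end{lemma}

\begin{proof}
Two occurrences at distance $i\le |z|/(k-1)$ would cover a factor of period $i$ and of length $|z|+i\ge ki$.
\end{proof}

A \emph{match} $M$ in a word $W$ is a pair of occurrences of the same non-empty word at different positions. They are its \emph{first} and \emph{second copies}, and we also write $M$ for the common word. The \emph{root} of $M$ is the factor of $W$ that starts with the first copy and stops just before the start of the second. Thus $M$ is a prefix of a power of its root. The word $W$ contains a $k$-power if and only if it has a match that is at least $k-1$ times as long as its root.

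Extending both copies to the left and to the right for as long as they stay equal gives the \emph{closure} of $M$. Its root is conjugate to that of $M$. A match is \emph{maximal} if it is its own closure. If a morphism $f$ erases neither $M$ nor its root, then the images of the two copies form a match $f(M)$ in $f(W)$.

A \emph{D0L system} consists of a finite alphabet $A$, a morphism $f:A^*\to A^*$ and a word $w\in A^*$. We set
\[
n=\Card(A),\qquad N=|w|+\sum_{a\in A}\bigl(1+|f(a)|\bigr),\qquad W_t=f^t(w),
\]
and we call $N$ the \emph{size} of the system. We denote by $L$ the set of factors of the words $W_t$, $t\ge0$. A quantity is \emph{polynomial} if it is at most $(N+k)^c$ for an absolute constant $c$.

A letter $a$ is \emph{growing} if the lengths $|f^t(a)|$ are unbounded, and \emph{bounded} otherwise. It is \emph{mortal} if $f^t(a)=\varepsilon$ for some $t$, in which case $f^n(a)=\varepsilon$. A word is bounded (resp.\ mortal) if all its letters are. The \emph{weight} $\wt v$ is the number of occurrences of growing letters in $v$. We have $\wt{f(a)}\ge1$ if $a$ is growing, and $\wt{f(a)}=0$ otherwise. We write $\overline v$ for the word obtained from $v$ by deleting the mortal letters.

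A morphism $\psi:B^*\to C^*$ is \emph{elementary} \cite{ER78} if it does not factor through a free monoid on fewer than $\Card(B)$ letters. Such a morphism is non-erasing and sends distinct letters to distinct words. We shall use the following defect theorem.

\begin{theorem}[\cite{KMP}; see also {\cite[Section 4]{BPR}}]\label{thDefect}
If $\psi:B^*\to C^*$ is elementary, then a non-periodic bi-infinite word has at most one factorization into words $\psi(b)$, $b\in B$.
\end{theorem}

Here two factorizations are equal when they cut the word at the same places.

A \emph{straight-line program} (SLP) is a context-free grammar in Chomsky normal form that has one rule per variable and generates a single word. An SLP for $f^t(w)$ can be built in time polynomial in $N+t$. From an SLP one obtains in polynomial time an SLP for any factor given by its end positions.

\begin{theorem}[\cite{Lif}]\label{thSLP}
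Given SLPs for two words, the number of occurrences of one in the other and the position of the first occurrence can be computed in time polynomial in the sizes of the SLPs.
\end{theorem}

\section{Main results}\label{secMain}

\begin{theorem}\label{thShort}
There is an absolute constant $c$ such that, for every D0L system of size $N$ and every $k\ge2$, the language $L$ is $k$-power-free if and only if it contains no $k$-power of length at most $2^{(N+k)^c}$.
\end{theorem}

\begin{theorem}\label{thAlgo}
Given a D0L system of size $N$ and an integer $k\ge2$, one can decide whether $L$ is $k$-power-free in time polynomial in $N+k$.
\end{theorem}

In particular, square-freeness and cube-freeness of the fixed point $f^\omega(a)$ of an arbitrary morphism can be decided in polynomial time. The next statement applies, for instance, to primitive and to uniform morphisms that have an infinite fixed point.

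\begin{cor}\label{corIter}
There is an absolute constant $c'$ such that, if all letters are growing, then $L$ is $k$-power-free if and only if $f^t(w)$ is $k$-power-free for all $t\le (N+k)^{c'}$.
\end{cor}

The following examples show that the bound in Theorem~\ref{thShort} has to be exponential, and that the hypothesis of the corollary cannot be dropped.

\begin{example}
Take disjoint copies $A_0,\dots,A_j,A'_0,\dots,A'_{j-1}$ of $\{0,1,2\}$, and put $A'_j=A_j$. For $i<j$, let $f$ act as $\Theta$ from $A_i$ to $A_{i+1}$ and from $A'_i$ to $A'_{i+1}$. Let it act as $\Theta$ on $A_j$ and fix a further letter $\#$. Let $w=(a\#)^{k-1}a'\#$, where $a$ and $a'$ are the letters $0$ of $A_0$ and $A'_0$. A $k$-power in $W_t$ must contain all $k$ letters $\#$, so it must be $W_t$ itself, and this happens exactly when $t\ge j$. The size is $O(j+k)$, and the shortest $k$-power is longer than $2^j$.
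\end{example}

\begin{example}\label{exPerm}
Let $f$ permute some letters in $j$ cycles whose lengths are the first $j$ primes, with product $q$. Let $v$ be a word with one letter from each cycle, and let $f(a)=av$ and $w=a$. Then $W_t=a\,v\,f(v)\cdots f^{t-1}(v)$. The period of any $k$-power is a multiple of $jq$, so the first $k$-power appears at $t=kq\ge 2^j$. The size is polynomial in $j$.
\end{example}

\section{Tools}\label{secTools}

From now on we normalize the system as follows. We remove the letters that do not occur in $L$. We then add two new copies of $\{0,1,2\}$, on which $f$ acts as $\Theta$, and we replace $w$ by $0'w0''$. This adds a constant to the size. It surrounds each $W_t$ with two square-free words, each made of at least $2^t$ growing letters, which we call \emph{padding letters}. Each of the three alphabets occupies an interval of $W_t$, so no new $k$-power is created.

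\subsection{Bounded letters and gaps}

The notions of this subsection come from \cite{ER83,Pan}. We give proofs because we need explicit bounds.

Let $R$ be the set of bounded letters $b$ that occur in $f^j(b)$ for some $j\ge1$. Applying $f$ never decreases the number of non-mortal letters of a word. Hence, for $b\in R$, the word $\overline{f(b)}$ is a single letter $\pi(b)$, since otherwise $b$ would grow. The map $\pi$ is a permutation of $R$. A line of descent of length $n$ repeats a letter, so $\overline{f^n(v)}\in R^*$ for every bounded word $v$. It follows that
\begin{equation}\label{eqBounded}
f^j(v)=f^n\Bigl(\pi^{j-2n}\bigl(\overline{f^n(v)}\bigr)\Bigr)\qquad (v \text{ bounded},\ j\ge 2n).
\end{equation}

For a growing letter $a$, let $\alpha(a)$ and $\omega(a)$ be the first and the last growing letters of $f(a)$. Let $\lambda(a)$ and $\rho(a)$ be the longest bounded prefix and suffix of $f(a)$. The system is \emph{tame} if $\lambda(a)$ is mortal whenever $a$ lies on a cycle of $\alpha$, and $\rho(a)$ is mortal whenever $a$ lies on a cycle of $\omega$.

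\begin{lemma}\label{lemWild}
If the system is not tame, then $L$ contains a $k$-power of length at most $kN^{4n}$.
\end{lemma}

\begin{proof}
By symmetry, assume that $a$ lies on a cycle of $\omega$ of length $e$ and that $\rho(a)$ is not mortal. Then $f^e(a)$ ends with $av$, where $v$ is bounded and not mortal, and $|v|\le N^n$. So $f^{je}(a)$ ends with $v f^e(v)\cdots f^{(j-1)e}(v)$ for every $j$. By (\ref{eqBounded}), the words $f^{ie}(v)$ with $i\ge2n$ are non-empty, have length at most $N^{3n}$, and repeat with period $n!$. If $u$ is the product of $n!$ consecutive such words, then $u^k\in L$ and $|u|\le N^{4n}$.
\end{proof}

A \emph{gap} is a word $a\beta a'$ in which $a$ and $a'$ are growing letters and $\beta$ is a bounded word, possibly empty. We call $\beta$ its \emph{block}. The \emph{child} of this gap is the gap
\[
\chi(a\beta a')=\omega(a)\,\rho(a)f(\beta)\lambda(a')\,\alpha(a').
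\]
By a gap of $W_t$ we mean an occurrence of a gap. Each gap of $W_t$ has its child in $W_{t+1}$, which defines descendants and ancestors. The other gaps of $W_{t+1}$ lie inside the image of a growing letter. These gaps, and those of $W_0$, have \emph{age} $0$. The age of a child is one more than that of its parent.

The gaps occurring in $w$ or in some $f(a)$ are called \emph{initial}. They have at most $N$ such occurrences in all. A gap of age $j$ reads $\chi^j(g)$ for some initial $g$, and all these words $\chi^j(g)$ belong to $L$.

\begin{lemma}\label{lemTame}
Assume that the system is tame.
\begin{enumerate}
\item For every growing letter $a$ and every $j\ge0$, we have $\wt{f^{jn}(a)}\ge2^j$.
\item Let $g$ be a gap, and write $\overline{\chi^{2n}(g)}=ava'$. Then $a$ lies on a cycle of $\omega$, $a'$ lies on a cycle of $\alpha$, and $v\in R^*$. Moreover, for $j\ge0$ and $z_j=\omega^j(a)\,\pi^j(v)\,\alpha^j(a')$, we have
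\[
\overline{\chi^{2n+j}(g)}=z_j\qquad\text{and}\qquad\chi^{3n+j}(g)=\chi^n(z_j).
\]
\item Every gap in $L$ has length at most $K=N^{3n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $\wt{f^n(a)}=1$. Then $a$ leads to a common cycle of $\alpha$ and $\omega$ whose letters all have images of weight $1$. By tameness, every iterated image of a letter of this cycle has exactly one non-mortal letter. Such a letter is bounded, a contradiction. So $\wt{f^n(a)}\ge2$, and we conclude by induction.

2. For $i\ge n$, the end letters of $\chi^i(g)$ lie on cycles of $\omega$ and $\alpha$. From then on the words $\rho(\cdot)$ and $\lambda(\cdot)$ added by $\chi$ are mortal. So, up to mortal letters, $\chi$ acts on the block as $f$ does. This gives $v\in R^*$ and the first equality. The second holds because $f^n$ erases mortal letters.

3. For $g$ initial, $|\chi^i(g)|\le|f^i(g)|\le N^{i+1}$. Also $|\chi^n(z_j)|\le N^n|z_0|\le N^{3n+1}$.
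\end{proof}

\begin{remark}\label{remPeriod}
In a tame system, part~2 gives $\chi^{3n+n!}=\chi^{3n}$. Consider a property of a tuple of gaps that is preserved when $\chi$ is applied to all of them. If it holds after some number of applications of $\chi$, then it holds after $3n$ applications.
\end{remark}

\subsection{Lifting a match}

B\'eal, Perrin and Restivo \cite{BPR} deduce recognizability of morphisms from Theorem~\ref{thDefect} and from the simplifications of \cite{ER78}. We need a quantitative form of this argument.

\begin{lemma}\label{lemSync}
Let $\psi:B^*\to C^*$ be elementary, and let $\mu\ge\sum_{b\in B}|\psi(b)|$. Let $U$ be a match in a word $\psi(V)$. Assume that $|U|\ge(k+2)\mu^2$ and that $U$ contains no $k$-power $u^k$ with $|u|\le\mu^2$. Then there is a match $U'$ in $V$ such that $U$ is obtained by extending $\psi(U')$ by at most $2\mu^2$ letters on each side.
\end{lemma}

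\begin{proof}
Attach to each position of $U$ a \emph{configuration} $((b,j),(b',j'))$. It records that this position is the $j$-th letter of the image of a letter $b$ of $V$ in the first copy, and the $j'$-th letter of the image of a letter $b'$ in the second copy. There are at most $\mu^2$ configurations. So two positions $i_1<i_2$ among the first $\mu^2+1$ have the same configuration, and so do two positions $i_3<i_4$ among the last $\mu^2+1$.

Keep the configurations from $i_1$ to $i_4$. Repeat the first loop indefinitely to the left and the second loop indefinitely to the right. This gives a bi-infinite word $y$ with two factorizations into words $\psi(b)$.

If $y$ were periodic, it would have the period $i_2-i_1\le\mu^2$ of its left tail. The factor of $U$ from $i_1$ to $i_4$ has length at least $k\mu^2$, so it would contain a forbidden $k$-power. Hence $y$ is not periodic, and by Theorem~\ref{thDefect} the two factorizations coincide. Thus $(b,j)=(b',j')$ at every position from $i_1$ to $i_4$. Discarding fewer than $\mu$ further positions at each end leaves a product of complete images.
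\end{proof}

\begin{lemma}[Lifting lemma]\label{lemLift}
Let $m\ge1$, and set
\[
\mu=N^{n+1},\qquad D=2(m+n)\mu^3,\qquad \Lambda_0=\bigl(k+2+4(m+n)\bigr)\mu^{m+n+2}.
\]
Assume that $L$ contains no $k$-power of length at most $\Lambda_0$. Let $t\ge m+n$, and let $M_t$ be a maximal match in $W_t$ with $|M_t|\ge\Lambda_0$. Then there are maximal matches $M_\tau$ in $W_\tau$, for $t-m\le\tau<t$, such that:
\begin{enumerate}
\item[(a)] $M_{\tau+1}$ is the closure of $f(M_\tau)$;
\item[(b)] if the image under $f^{t-\tau}$ of a letter of $W_\tau$ meets the first (resp.\ second) copy of $M_t$, then this letter lies in the first (resp.\ second) copy of $M_\tau$, or among the $D$ letters before it, or among the $D$ letters after it.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_0=f$. As long as $f_{i-1}$ is not elementary, write $f_{i-1}=\psi_i\eta_i$ with an intermediate alphabet $A_i$ that is as small as possible, and put $f_i=\eta_i\psi_i$. By minimality, $\psi_i$ is elementary and every letter of $A_i$ occurs in an image under $\eta_i$. The process stops after $r<n$ steps with an elementary morphism $\varphi=f_r$.

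Let $\Psi_i=\psi_1\cdots\psi_i$ and $H_i=\eta_i\cdots\eta_1$. By induction, $f\Psi_i=\Psi_if_i$ and $f^i=\Psi_iH_i$, and every letter $b\in A_i$ occurs in some $H_i(a)$. Therefore $|\psi_i(b)|\le|\Psi_i(b)|\le N^i$. With $\Psi=\Psi_r$, we also get $|\varphi(b)|\le|\Psi\varphi(b)|=|f\Psi(b)|\le N^{r+1}$ for $b\in A_r$. So the bound $\mu$ is valid in Lemma~\ref{lemSync} for $\psi_1,\dots,\psi_r$ and for $\varphi$.

Let $V_j=\varphi^jH_r(w)$. Then $W_{r+j}=\Psi(V_j)$, and in particular
\[
W_t=\psi_1\cdots\psi_r\,\varphi^m(V_{t-r-m}).
\]
Starting from $U_0=M_t$, we apply Lemma~\ref{lemSync} to these $r+m$ morphisms from left to right, and we obtain matches $U_1,\dots,U_{r+m}$.

To justify this, suppose that $U_i$ has been constructed. The morphisms are non-erasing and each step loses at most $2\mu^2$ letters on each side. So, by induction, each copy of $M_t$ is covered by the image of the corresponding copy of $U_i$ extended by $2i\mu^2$ letters on each side. Hence $\Lambda_0\le\mu^i(|U_i|+4i\mu^2)$, which gives $|U_i|\ge(k+2)\mu^2$. A $k$-power $u^k$ in $U_i$ with $|u|\le\mu^2$ would give a $k$-power in $W_t$ of length at most $k\mu^{i+2}\le\Lambda_0$. So the lemma applies to $U_i$.

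For $0\le j\le m$, the match $U_{r+j}$ lies in $V_{t-r-j}$. Let $M_{t-j}$ be the closure of $\Psi(U_{r+j})$ in $W_{t-j}$. Property (a) follows from $f\Psi=\Psi\varphi$. Property (b) follows from the covering statement above, because $f^j\Psi=\Psi\varphi^j$ and the images of letters under $\Psi$ have length at most $\mu$.
\end{proof}

\subsection{States of a match}\label{secStates}

In this subsection the system is tame, and $D\ge1$ is an integer. We set
\[
d=n\bigl(\lceil\log_2D\rceil+4\bigr),
\]
so that $\wt{f^d(a)}\ge16D$ for every growing letter $a$. A gap of $W_\tau$ is \emph{old} if its age is at least $d$.

We number the growing letters of $W_\tau$ as $a_1,a_2,\dots$, and we let $g_i$ be the gap from $a_i$ to $a_{i+1}$. The sequence $g_1g_2\cdots$ is a word whose symbols are gaps. It is $k$-power-free if $W_\tau$ is. A \emph{window} is an occurrence of $8D$ consecutive gaps. Two old gaps are separated by the image under $f^d$ of a growing letter. So \emph{a window contains at most one old gap}.

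Let $E\ge d$ be an integer. We \emph{mask} the sequence of gaps as follows. Whenever a gap $a\beta a'$ is not one of the words $\chi^j(g)$ with $g$ initial and $j<E$, we replace it by a symbol $a\,\$\,a'$. Masking depends only on the word that a gap reads, and it keeps the growing letters visible. A gap of age less than $E$ is not masked.

We now attach a \emph{chart} to every window. Its \emph{centre} is the leftmost gap of maximal age in the window. Let $j$ be this age.
\begin{itemize}
\item If $j\ge d$, the chart consists of the centre and the $8D$ gaps on each side of it, after masking. Let $a\beta a'$ be the ancestor of the centre in $W_{\tau-d}$. The gaps on the two sides lie in $f^d(a)$ and $f^d(a')$ and have age less than $d$. So the chart is determined by $a$, $a'$ and the masked centre.
\item If $j<d$, the ancestor of age $0$ of the centre lies in the image $f(b)$ of a letter, or in $w$. The window then lies in the corresponding factor $f^{j+1}(b)$, or in $f^j(w)$, since the gaps bordering that factor have age greater than $j$. The chart consists of the centre and the gaps of that factor within distance $8D$ of it. It is determined by $j$ and by an occurrence of a gap in $f(b)$ or in $w$.
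\end{itemize}
A chart also records the place of its centre and whether the centre is old. The number of charts is at most $n^2(NE+1)+Nd\le3N^3E$.

A chart has length at most $16D+1$, and only its centre can be masked. A symbol that occurs once cannot belong to a $k$-power, so the charts coming from a $k$-power-free word $W_\tau$ are $k$-power-free. The \emph{address} of a window is its chart together with its position in that chart. The address determines the masked window, and the place of its old gap if there is one.

Let $M$ be a maximal match in $W_\tau$ with $\wt M\ge1$, and let $p$ be the weight of its root. Let $a_s,\dots,a_e$ be the growing letters of the first copy. Those of the second copy are then $a_{s+p},\dots,a_{e+p}$, and
\[
g_i=g_{i+p}\quad(s\le i<e).
\]
The \emph{deficit} of $M$ is
\[
\delta=(k-1)p-\wt M=s+(k-1)p-e-1 .
\]
We call $M$ \emph{wide} if $\wt M\ge8D$, $p\ge8D$, and at least $8D$ growing letters precede the first copy and follow the second. In that case maximality gives $g_e\ne g_{e+p}$ and $g_{s-1}\ne g_{s+p-1}$.

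\begin{definition}
The \emph{right windows} of a wide maximal match are $g_{e-4D}\cdots g_{e+4D-1}$ and its translate by $p$. Its \emph{left windows} are $g_{s-4D}\cdots g_{s+4D-1}$ and its translate by $p$. The \emph{right state} (resp.\ \emph{left state}) of the match is the pair of addresses of its right (resp.\ left) windows.
\end{definition}

The number of addresses is at least of order $D$, and $D$ will be exponential. The point of the next lemma is that the number of states depends on $D$ only through the condition $E\ge d$. Counting arguments of this kind are used for special factors in \cite{Cas96} and for maximal repeats in \cite{PL}.

\begin{lemma}\label{lemCount}
Let $\Sigma(E)=1440\,kN^6E^2$. The wide maximal matches of the $k$-power-free words $W_\tau$ have altogether at most $\Sigma(E)$ right states and at most $\Sigma(E)$ left states. Among these matches, those with given right and left states have at most $9k$ different deficits in $[1,2D]$.
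\end{lemma}

\begin{proof}
Fix the charts $C$ and $C'$ of the two right windows. Cut $C$, from its left end, into cells of length $2D$. There are at most $8$ complete cells, and the first half of the first window contains one of them. The first halves of the two windows are equal, so this cell also occurs at the corresponding place in $C'$. By Lemma~\ref{lemOcc}, there are at most $10k$ possibilities for that place. The cell and its place fix the alignment of $C$ with $C'$.

It remains to locate $g_e$ in $C$. If $g_e$ is masked, it is the centre of $C$. Otherwise it is at the first position after the cell where the aligned charts differ. So there are at most $8\cdot10k\cdot2\cdot(3N^3E)^2=\Sigma(E)$ right states. Left states are counted symmetrically.

Now let $1\le\delta\le2D$. The word $g_s\cdots g_{e+p-1}$ has period $p$, and $e+\delta+1=s+(k-1)p$. Since $p\ge8D$, it follows that
\[
g_s\cdots g_{s+D-1}=g_{e+\delta+1}\cdots g_{e+\delta+D}.
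\]
After masking, the left-hand side is determined by the left state. The right-hand side is an occurrence of it in the first right window, which is determined by the right state. Lemma~\ref{lemOcc} leaves at most $1+8k\le9k$ values for $\delta$.
\end{proof}

\subsection{Powers in a compressed word}

The following test uses the seed method of \cite{Ban,IMS}.

\begin{lemma}\label{lemTest}
Whether the word generated by an SLP is $k$-power-free can be decided in time polynomial in $k$ and in the size of the SLP.
\end{lemma}

\begin{proof}
The $k$-th powers of letters are found by Theorem~\ref{thSLP}. If $u^k$ occurs with $|u|\ge2$, then for some rule $X\to YZ$ it occurs in the word of $X$ across the cut between $Y$ and $Z$. Consider the match formed by the prefix $u^{k-1}$ and the suffix $u^{k-1}$ of this occurrence. One of its copies touches the cut. That copy contains a factor $z$ adjacent to the cut whose length is a power of $2$ with $|u|/4<|z|\le|u|/2$. The other copy gives an occurrence of $z$ at distance $|u|<4|z|$.

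So, for each rule, each side of the cut and each power of $2$, we count the occurrences of the corresponding factor $z$ at distance less than $4|z|$ from it. If there are more than $1+9k$, a $k$-power exists by Lemma~\ref{lemOcc}. Otherwise we list them. Each of the other occurrences forms a match with $z$. We compute its closure by binary search, using Theorem~\ref{thSLP}, and we check whether the closure is at least $k-1$ times as long as its root.
\end{proof}

\section{Proof of Theorem~\ref{thShort}}\label{secShort}

By Lemma~\ref{lemWild}, we may assume that the system is tame. We shall lift a $k$-power through $m$ iterations, and show that if $m$ is large then a $k$-power appears earlier.

\medskip\noindent
\textit{Choice 1: the number $m$.} For $m\ge1$, let $D$ and $\Lambda_0$ be as in Lemma~\ref{lemLift}, let $d$ be as in Section~\ref{secStates}, and put
\[
Q_1=\Sigma(d)+3n,\qquad Q_2=Q_1+\Sigma(d+Q_1)+3n,\qquad Q_3=Q_2+3n+9k\,\Sigma(d+Q_2)^2 .
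\]
The number $Q_3$ is bounded by a fixed polynomial in $N$, $k$ and $\log m$. So there is an absolute constant $c_0$ such that $m=(N+k)^{c_0}$ satisfies
\begin{equation}\label{eqm}
m>Q_3 .
\end{equation}
We fix this value of $m$, and we set
\[
\Lambda=k\bigl(\Lambda_0+N^{m+d+1}+N^m(2D+8DK)\bigr).
\]
Then $\log_2\Lambda$ is polynomial. We assume, for a contradiction, that $L$ contains a $k$-power but none of length at most $\Lambda$.

\medskip\noindent
\textit{Choice 2: the $k$-power.} Let $t$ be the least integer such that $W_t$ contains a $k$-power $u^k$. Let $M_t$ be the closure of the match formed by the prefix and the suffix $u^{k-1}$ of one of its occurrences.

\medskip

We have $|M_t|\ge|u|>\Lambda/k$. Since $|W_t|\le N^{t+1}$, we also have $t>m+d$. So Lemma~\ref{lemLift} provides matches $M_\tau$. In what follows, a \emph{time} is an integer $\tau$ with $t-m\le\tau\le t$.

\begin{fact}\label{fWide}
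All the matches $M_\tau$ are wide.
\end{fact}

\begin{proof}
The image under $f^{t-\tau}$ of the root of $M_\tau$ is conjugate to $u$, so this root has length at least $|u|/N^m$. By property (b), $|M_\tau|\ge|u|/N^m-2D$. Both lengths exceed $8DK$, so both weights are at least $8D$ by Lemma~\ref{lemTame}(3).

The words $u$ and $M_t$ contain no padding letter, and hence neither does $M_\tau$. On each side there are at least $2^\tau\ge2^d\ge8D$ padding letters.
\end{proof}

We use the notation $a_i,g_i,s,e,p$ of Section~\ref{secStates} for the match $M_\tau$, the time being clear from the context. Its deficit is $\delta_\tau$. We have $\delta_t\le0$, since $M_t$ begins with the $(k-1)$-th power of its root.

Let $x_\tau$ and $y_\tau$ be the suffixes of $W_\tau$ that follow $a_e$ and $a_{e+p}$. Let $x'_\tau$ and $y'_\tau$ be the prefixes that precede $a_s$ and $a_{s+p}$. If $\delta_\tau>0$, define a word $\gamma_\tau$ of $\delta_\tau$ growing letters by
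\[
(a_s\cdots a_{s+p-1})^{k-1}=a_s\cdots a_e\,\gamma_\tau .
\]
The match $M_{\tau+h}$ is the closure of the image under $f^h$ of the part of $M_\tau$ between its first and last growing letters. Its root has weight $\wt{f^h(a_s\cdots a_{s+p-1})}$. Therefore, when $\delta_\tau>0$ and $\tau+h\le t$,
\begin{equation}\label{eqDef}
\delta_{\tau+h}=\wt{f^h(\gamma_\tau)}-\wt{\lcp(f^h(x_\tau),f^h(y_\tau))}-\wt{\lcs(f^h(x'_\tau),f^h(y'_\tau))}.
\end{equation}

\begin{fact}\label{fDef}
At every time, $\delta_\tau\le2D$. If $\delta_\tau>0$, then $\gamma_\tau=a_{e+1}\cdots a_{e+\delta_\tau}$.
\end{fact}

\begin{proof}
The word $a_s\cdots a_{e+p}$ has period $p\ge8D$, so the second statement follows from the first. Suppose that $\delta_\tau>2D$. By the same periodicity,
\[
\gamma_\tau=(a_{e+1}\cdots a_{e+D})\,\gamma'\,(a_{s+p-D}\cdots a_{s+p-1})\qquad\text{with }\gamma'\neq\varepsilon .
\]
Take $h=t-\tau$ in (\ref{eqDef}). By property (b) for the first copy, the common prefix has weight at most $\wt{f^h(a_{e+1}\cdots a_{e+D})}$. By property (b) for the second copy, the common suffix has weight at most $\wt{f^h(a_{s+p-D}\cdots a_{s+p-1})}$. Hence $\delta_t\ge\wt{f^h(\gamma')}>0$, a contradiction.
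\end{proof}

Let $\tau^*$ be the first time at which the deficit is at most $0$. At that time a $k$-power is complete, except perhaps inside one block.

\begin{fact}\label{fEnd}
$t\le\tau^*+3n$.
\end{fact}

\begin{proof}
At time $\tau^*$ we have $e\ge s+(k-1)p-1$. Let $v$ be the factor of $W_{\tau^*}$ from $a_s$ to $a_{s+p-1}$. Let $\beta^-$, $\beta$ and $\beta^+$ be the blocks of $g_{s-1}$, $g_{s+p-1}$ and $g_{s+kp-1}$. Then $W_{\tau^*}$ contains
\[
\beta^-(v\beta)^{k-1}v\,\beta^+ .
\]
Every later word contains a factor of the same form, built on the descendants of these three gaps.

Call the triple of gaps \emph{closed} if $\beta=\beta_1\beta_2$, where $\beta_1$ is a prefix of $\beta^+$ and $\beta_2$ is a suffix of $\beta^-$. A closed triple gives the $k$-power $(\beta_2v\beta_1)^k$. The second and third gaps begin with the same letter, and the first and second end with the same letter. So the formula for $\chi$ shows that the children of a closed triple form a closed triple.

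Consider the descendant triple at time $t$, with the same notation. The match $M_t$ is the closure of the match $(v\beta)^{k-2}v$, whose root is $v\beta$. Since $|M_t|\ge(k-1)|v\beta|$, the extensions to the left and to the right have total length at least $|\beta|$. This means that the triple is closed at time $t$.

By Remark~\ref{remPeriod}, the triple is closed after $3n$ steps. So $W_{\tau^*+3n}$ contains a $k$-power, and the fact follows from Choice~2.
\end{proof}

It remains to show that $\tau^*$ comes soon after $t-m$. We first study the right end of the matches.

A gap $g_i$ of $W_\tau$ is \emph{pending on the first track} if $i\ge e$ and its descendant in $W_t$ lies in the first copy of $M_t$. It is \emph{pending on the second track} if $i\ge e+p$ and its descendant lies in the second copy. By property (b), pending gaps lie in the corresponding right windows. No gap is pending at time $t$. If a pending gap has an ancestor at an earlier time, that ancestor is pending too.

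We follow a pending gap through its descendants, keeping the same name for it. It is \emph{reached} once its first letter lies in the relevant copy of the current match. It is \emph{absorbed} once it lies entirely in that copy, and it then stops being pending. One pending gap \emph{precedes} another, on either track, if at time $t$ it occupies an earlier place in the word $M_t$.

\begin{fact}\label{fAbs}
A pending gap is absorbed at most $3n$ steps after it is reached.
\end{fact}

\begin{proof}
If it is reached and not absorbed, it is $g_e$ or $g_{e+p}$. It is absorbed $h$ steps later exactly when $\chi^h(g_e)=\chi^h(g_{e+p})$. This holds for some $h$, so it holds for $h=3n$ by Remark~\ref{remPeriod}.
\end{proof}

The next fact lets us delete the iterations between two equal states. Deleting what lies between two equal configurations, in all the copies of a repetition at once, is the device of the reduction lemma of Richomme and Wlazinski \cite{RW}. There the configurations occur at two places of the period, whereas here they occur at two times.

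Let $\tau'$ and $\tau'+h$ be times. Let $z$ be a common prefix of $f^h(x_{\tau'})$ and $f^h(y_{\tau'})$ that ends with a growing letter. Let $x$ and $y$ be the shortest prefixes of $x_{\tau'}$ and $y_{\tau'}$ whose images under $f^h$ begin with $z$. They end with growing letters. We say that the gaps of $a_ex$ and of $a_{e+p}y$ are \emph{used} by $z$. Their descendants at time $\tau'+h$ lie in the copies of $M_{\tau'+h}$ and end no later than $z$ does. In particular, the used gaps are pending.

\begin{fact}\label{fRed}
Let $E\ge d$. Assume that the gaps used by $z$ have age less than $E$, and that $M_\tau$ and $M_{\tau'}$ have the same right state for $E$. Then $x$ and $y$ are prefixes of $x_\tau$ and $y_\tau$. So $z$ is also a common prefix of $f^h(x_\tau)$ and $f^h(y_\tau)$.
\end{fact}

\begin{proof}
The used gaps lie in the right windows and are not masked. They can therefore be read from the state.
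\end{proof}

To apply Fact~\ref{fRed}, we need to bound the ages of pending gaps. This is done in two stages.

\begin{fact}\label{fWait}
Let $E\ge d$, and let $g$ be a gap that is old and pending throughout an interval $I$ of times. Assume that, at each time of $I$, the pending gaps that precede $g$ have age less than $E$. Then $\Card(I)\le\Sigma(E)+3n$.
\end{fact}

\begin{proof}
We treat the first track; the second is identical. Let $\sigma\ge\min I$ be the first time at which $g$ is reached. By Fact~\ref{fAbs}, at most $3n$ times of $I$ are greater than or equal to $\sigma$. The words $W_\tau$ with $\tau<t$ are $k$-power-free. So, by Lemma~\ref{lemCount}, it is enough to show that the right states at the other times of $I$ are distinct.

Suppose that two times $\tau<\tau'<\sigma$ of $I$ have the same right state. At both times $g$ is the old gap of the first right window. So $g=g_{e+j}$ at both times, with the same $j\ge1$.

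Put $h=\sigma-\tau'$. Let $x$ be the prefix of $x_{\tau'}$ that ends at $a_{e+j}$, and let $z$ be the prefix of $f^h(x)$ that ends at its last growing letter. Since $g$ is reached at time $\sigma$, the word $z$ is a prefix of $f^h(y_{\tau'})$. The gaps used by $z$ precede $g$, so they have age less than $E$. By Fact~\ref{fRed}, the gap $g$ is already reached at time $\tau+h<\sigma$, a contradiction.
\end{proof}

\begin{fact}\label{fAge}
At every time $\tau\ge t-m+Q_2$, all pending gaps have age less than $d+Q_2$.
\end{fact}

\begin{proof}
A counterexample would be old and pending at $Q_2+1$ consecutive times. So let $g$ be old and pending throughout an interval $I$. We show that $\Card(I)\le Q_2$. During $I$, no other pending gap on the track of $g$ is old, because it would lie in the same window as $g$.

\smallskip\noindent
\textbf{Step 1.} Let $g'$ be a gap on the other track that precedes $g$, and that is old and pending throughout an interval $I'\subseteq I$. During $I'$, a pending gap that precedes $g'$ differs from both $g$ and $g'$, and it shares a window with one of them. So it is not old. Fact~\ref{fWait} with $E=d$ gives $\Card(I')\le Q_1$.

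\smallskip\noindent
\textbf{Step 2.} Let $\tau\in I$ with $\tau\ge Q_1+\min I$. At time $\tau$, every pending gap that precedes $g$ has age less than $d+Q_1$. Indeed, otherwise it would be old and pending at the $Q_1+1$ times from $\tau-Q_1$ to $\tau$, contrary to Step~1. We apply Fact~\ref{fWait} with $E=d+Q_1$ to this part of $I$, and we obtain
\[
\Card(I)\le Q_1+\Sigma(d+Q_1)+3n=Q_2 .\qedhere
\]
\end{proof}

The mirror images of Facts~\ref{fAbs} to~\ref{fAge} hold at the left end of the matches, with the same proofs. From now on, states are taken for $E=d+Q_2$.

\begin{fact}\label{fDistinct}
The triples formed by the right state, the left state and the deficit of $M_\tau$ are distinct for $t-m+Q_2\le\tau<\tau^*$.
\end{fact}

\begin{proof}
Suppose that two such times $\tau<\tau'$ give the same triple, and put $h=\tau^*-\tau'$. Masking keeps the growing letters, so $\gamma_\tau=\gamma_{\tau'}$ by Fact~\ref{fDef}.

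Cut the word $\lcp(f^h(x_{\tau'}),f^h(y_{\tau'}))$ after its last growing letter, if it has one. By Fact~\ref{fAge}, we can apply Fact~\ref{fRed} to the resulting word. Hence
\[
\wt{\lcp(f^h(x_\tau),f^h(y_\tau))}\ \ge\ \wt{\lcp(f^h(x_{\tau'}),f^h(y_{\tau'}))}.
\]
The same inequality holds for the common suffixes at the left end. By (\ref{eqDef}), $\delta_{\tau+h}\le\delta_{\tau'+h}=\delta_{\tau^*}\le0$. Since $\tau+h<\tau^*$, this contradicts the definition of $\tau^*$.
\end{proof}

By Fact~\ref{fEnd}, there are at least $m-Q_2-3n$ times in the range of Fact~\ref{fDistinct}. At these times the words $W_\tau$ are $k$-power-free, the matches are wide, and the deficits lie in $[1,2D]$. Lemma~\ref{lemCount} therefore gives
\[
m-Q_2-3n\le 9k\,\Sigma(d+Q_2)^2 ,
\]
that is, $m\le Q_3$. This contradicts (\ref{eqm}) and proves Theorem~\ref{thShort}. \qed

\section{Proof of Theorem~\ref{thAlgo}}\label{secAlgo}

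Consider the graph with an edge from each letter $a$ to every letter of $f(a)$. A letter is mortal if and only if it cannot reach a cycle. It is growing if and only if it can reach a letter $b$ that lies on a cycle and satisfies $|\overline{f(b)}|\ge2$. So the normalization and the test for tameness take polynomial time. If the system is not tame, Lemma~\ref{lemWild} gives the answer. We assume from now on that it is tame.

Let $\Lambda$ be as in Section~\ref{secShort}, and let $T=n(\lceil\log_2\Lambda\rceil+1)$. This number is polynomial, and $|f^T(a)|>\Lambda$ for every growing letter $a$.

\begin{fact}\label{fGaps}
The language $L$ is $k$-power-free if and only if the words $W_0,\dots,W_{T-1}$ and the words $f^T(\chi^j(g))$, for $g$ initial and $j\ge0$, are $k$-power-free.
\end{fact}

\begin{proof}
All these words belong to $L$. Conversely, if $L$ contains a $k$-power, it contains one of length at most $\Lambda$. If that $k$-power occurs in $W_t$ with $t\ge T$, it cannot contain the image under $f^T$ of a growing letter. So it lies in the image of a gap of $W_{t-T}$.
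\end{proof}

\begin{proof}[Proof of Corollary~\ref{corIter}]
If all letters are growing, the system is tame and the gaps are words of length $2$. So in Fact~\ref{fGaps} we only need $j<n^2$. Every initial gap occurs in one of $W_0,\dots,W_n$. Hence it is enough to test the words $W_t$ with $t\le T+n^2+n$.
\end{proof}

In general, the sequence $\chi^j(g)$ may have a superpolynomial period, and we must select the values of $j$. The formula for $\chi$ gives an SLP for $\chi^j(g)$ in time polynomial in $N+j$. So Lemma~\ref{lemTest} deals with $W_0,\dots,W_{T-1}$ and with all $j<2n$.

Now fix an initial gap $g$, and let $a$, $v$, $a'$ and $z_j$ be as in Lemma~\ref{lemTame}(2). Since $T\ge n$, the words that remain to be tested are
\[
Z_j=f^T(z_j)=X_j\,f^T(\pi^j(v))\,Y_j\qquad(j\ge0),
\]
where $X_j=f^T(\omega^j(a))$ and $Y_j=f^T(\alpha^j(a'))$. Given $j$ in binary, we obtain an SLP for $Z_j$ in polynomial time, because $\pi^j$ only renames the letters of an SLP for $v$.

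Let $\mathcal B$ be the set of words $\overline\beta$, where $\beta$ is one of the following:
\begin{itemize}
\item the block of a gap $\chi^i(g')$, with $g'$ initial and $i<T$;
\item the longest bounded prefix or suffix of $f^T(b)$, with $b$ growing.
\end{itemize}
This set has polynomially many elements, and we can compute SLPs for them. It contains $\overline\beta$ for every maximal bounded factor $\beta$ of a word $X_j$ or $Y_j$.

For a word $y$, let $\first(y)$ be the list of its distinct letters in the order of their first occurrences. Let $\last(y)$ be the corresponding list when $y$ is read from the right. These lists are computed from an SLP rule by rule.

A \emph{specification} is a system of conditions on $j$ of the following form:
\begin{enumerate}
\item $\omega^j(a)$ and $\alpha^j(a')$ are prescribed letters;
\item for a chosen $y\in\mathcal B$ and $0\le i\le n$, the map $\pi^{j+T}$ sends the first $i$ entries of $\first(v)$, in order, to the first $i$ entries of $\first(y)$;
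\item the same holds for $\last(v)$ and $\last(y')$, for a chosen $y'\in\mathcal B$ and $0\le i'\le n$;
\item for at most two chosen letters $b\in R$, the letter $\pi^j(b)$ is prescribed.
\end{enumerate}
There are polynomially many specifications. Each condition on a single letter is either impossible or is a congruence for $j$ modulo a cycle length. So we can decide in polynomial time whether a specification has a solution, and find one smaller than $n!$ if it does. Let $J$ consist of $0$ and of one such solution for each solvable specification.

\begin{fact}\label{fSpec}
If some $Z_j$ contains a $k$-power, then $Z_{j'}$ contains a $k$-power for some $j'\in J$.
\end{fact}

\begin{proof}
Fix an occurrence of $u^k$ in $Z_j$. The middle factor of $Z_j$ is a product of \emph{pieces} $f^T(\pi^j(b))$, one for each letter $b$ of $v$. Each piece has exactly one non-mortal letter $\pi^{j+T}(b)$, which we call its \emph{core}. Let $cCc'$ be the gap $\chi^T(z_j)$ of $Z_j$, so that $c$ is the last growing letter of $X_j$ and $c'$ is the first growing letter of $Y_j$. The block $C$ contains all the pieces, and $\overline C=\pi^{j+T}(v)$ is the sequence of their cores.

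Suppose that $j'$ gives the same words $X_j$ and $Y_j$, and leaves unchanged every piece that meets the occurrence. Then $u^k$ also occurs in $Z_{j'}$. Condition~1 fixes $X_j$ and $Y_j$. At most two pieces meet the occurrence without having their core in it, and condition~4 fixes these. It remains to fix the cores that lie in the occurrence, so we assume that there is at least one. There are four cases.

\smallskip\noindent
\textit{Case 1: $u$ is bounded.} The occurrence lies in $C$, so $\overline u^{\,k}$ is a $k$-power in $\pi^{j+T}(v)$. Then $v$ contains a $k$-power, and so does $Z_0$.

\smallskip\noindent
\textit{Case 2: $u$ is not bounded and the occurrence starts in $C$.} The first copy of $u$ begins with $C_2c'$, where $C_2$ is a suffix of $C$. The second copy of $u$ lies in $Y_j$. So $C_2$ is a suffix of a maximal bounded factor of $Y_j$.

\smallskip\noindent
\textit{Case 3: $u$ is not bounded and the occurrence ends in $C$.} Symmetrically, the occurrence meets $C$ in a prefix $C_1$, which is a prefix of a maximal bounded factor of $X_j$.

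\smallskip\noindent
\textit{Case 4: the occurrence contains $cCc'$.} Write $C=C_1C_2$, where $C_2$ is the part of $C$ that lies in the last copy of $u$. If $C_1\ne\varepsilon$, then $cC_1$ occurs again $|u|$ positions to the right. This new occurrence begins with a growing letter, so it lies in $Y_j$. Thus $C_1$ is a prefix of a maximal bounded factor of $Y_j$. If $C_2\ne\varepsilon$, then $C_2c'$ occurs again $|u|$ positions to the left. In the same way, $C_2$ is a suffix of a maximal bounded factor of $X_j$.

\smallskip

In Cases 2 to 4, the cores in the occurrence consist of a common prefix of $\pi^{j+T}(v)$ and some $y\in\mathcal B$, and of a common suffix of $\pi^{j+T}(v)$ and some $y'\in\mathcal B$. Either of these may be empty. Let $i$ and $i'$ be their numbers of distinct letters. Then $j$ satisfies conditions~2 and~3 for these data, and every solution of these conditions gives the same cores, hence the same pieces. So $j$ satisfies a specification all of whose solutions retain the $k$-power $u^k$, and one of these solutions belongs to $J$.
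\end{proof}

For each initial gap, the algorithm computes $J$ and applies Lemma~\ref{lemTest} to the words $Z_j$ with $j\in J$. Together with the tests made above, this amounts to polynomially many tests on SLPs of polynomial size. The answer is correct by Facts~\ref{fGaps} and~\ref{fSpec}. This proves Theorem~\ref{thAlgo}. \qed

\section{Conclusion}

One may ask whether Theorem~\ref{thAlgo} extends to the words $h(f^t(w))$, where $h$ is a second morphism. Unless $\mathrm{P}=\mathrm{NP}$ it does not, even when $h$ maps letters to letters. This follows from the encoding by residues of \cite{SM}.

Indeed, take a 3-CNF formula with $r$ clauses and assign a different small prime to each variable. An integer $t$ makes a variable true when its prime divides $t$. For the $i$-th clause, let $f$ permute letters $b_{i,0},b_{i,1},\dots$ in a cycle whose length is the product of the primes of that clause. Let $h$ send $b_{i,t}$ to $x_i$ if $t$ satisfies the clause, and to $y_i$ otherwise. Let $f$ and $h$ fix the letters $x_i$, and let $w=b_{1,0}\cdots b_{r,0}(x_1\cdots x_r)^{k-1}$. The period of a $k$-power in $h(f^t(w))$ must be a multiple of $r$. So this word contains a $k$-power exactly when $t$ satisfies the formula.

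Three questions are not settled by our proof. The degree of our polynomial is large, and we do not know the right value of the constant in Corollary~\ref{corIter}. The running time is polynomial in $k$ rather than in $\log k$, because of Lemma~\ref{lemOcc}. Finally, we only treat integer exponents, since the bound on the deficit in Fact~\ref{fDef} depends on comparing a match with a whole number of copies of its root.

\end{document}
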